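\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\FOLL}{\cc{FOLL}}
\newcommand{\ACz}{\cc{AC^0}}
\newcommand{\qACz}{\cc{quasiAC^0}}
\newcommand{\SAC}{\cc{SAC^1}}
\newcommand{\NC}{\cc{NC^1}}
\newcommand{\LS}{\cc{L}}
\newcommand{\Memb}{\textnormal{\textsc{Membership}}\xspace}
\newcommand{\MGS}{\textnormal{\textsc{MGS}}\xspace}
\newcommand{\TwoGen}{\textnormal{\textsc{2-Generation}}\xspace}
\newcommand{\Chain}{\textnormal{\textsc{Chain}}}
\newcommand{\F}{\mathbb{F}}
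\newcommand{\E}{\mathbb{E}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Tight Size--Depth Tradeoffs for Generating Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to the constant in the exponent, the bounded-depth complexity of \textsc{Sub-quasigroup Membership} (\Memb) for quasigroups of order $n$ given by their multiplication tables. Collins, Grochow, Levet, and Wei\ss{} (\emph{TheoretiCS}, 2025) placed this problem and \textsc{Minimum Generating Set} (\MGS) in \qACz, and observed that no lower bound was known for them even at depth $2$. For every depth $d$ between an absolute constant and $\varepsilon\log n/\log\log n$, we prove:
\begin{itemize}
\item Depth-$d$ formulas for \Memb have size $n^{\Theta(\log n)}$, and depth-$d$ circuits have size $n^{\Theta(\log n/d)}$. Hence polynomial size requires depth $\Omega(\log n/\log\log n)$. Any asymptotically larger depth bound would separate \NC from \SAC.
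\item For infinitely many $n$, the same two bounds hold for deciding whether a quasigroup is $2$-generated, and depth-$d$ formulas for \MGS have size $n^{\Theta(\log n)}$.
\end{itemize}
Both results come from a lower bound for a chain of $O(\log n)$ table lookups whose addresses are given by a tree code. That bound also yields $\cc{DTIME}(\polylog n)\not\subseteq\FOLL$. Finally, we show that a logspace algorithm for \Memb would put multitape time $t$ into space $O(\sqrt t)$.
\end{abstract}

\section{Introduction}

The \Memb problem asks whether an element $g$ lies in the subalgebra generated by a set $X$, when the algebra is given by its multiplication table. For arbitrary magmas it is \cc{P}-complete \cite{JL}. For groups it lies in \LS \cite{BM,Reingold}, and for nilpotent groups it has polynomial-size circuits of depth $O(\log\log n)$, that is, it lies in \FOLL \cite{BKLM,CGLW}.

Quasigroups, whose tables are the Latin squares, fall between magmas and groups. For them, \Memb has polynomial-size circuits of depth $O(\log n)$ \cite{Wagner}. Collins, Grochow, Levet, and Wei\ss{} \cite{CGLW} showed that constant depth suffices if quasipolynomial size is allowed, and used this to obtain the same conclusion for \MGS. So there are two extreme algorithms, one small and one shallow, and it is natural to ask:

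\begin{quotation}
\noindent Can one circuit for quasigroup generation be both small and shallow?
\end{quotation}

\noindent The usual route to a negative answer is closed, because no problem in \qACz is hard for \textsc{Parity}. Indeed, as stressed in \cite{CGLW}, polynomial-size circuits of depth $2$ had not been excluded. Our main result gives the whole tradeoff, up to nearly logarithmic depth. All lower bounds in this paper hold for non-uniform circuits.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$ and $d_0$ such that the following holds for all large $n$ and all $d_0\le d\le\varepsilon\log n/\log\log n$. For \Memb in quasigroups of order $n$,
\begin{enumerate}
\item[(a)] the minimum size of a depth-$d$ formula is $n^{\Theta(\log n)}$;
\item[(b)] the minimum size of a depth-$d$ circuit is $n^{\Theta((\log n)/d)}$.
\end{enumerate}
The implied constants are absolute. The lower bounds also hold for $d<d_0$, and even when $|X|=2$.
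\end{theorem}

\begin{corollary}\label{cor:depth}
Polynomial-size circuits for quasigroup \Memb have depth $\Omega(\log n/\log\log n)$. In particular, the problem is in neither \ACz nor \FOLL.
\end{corollary}

\begin{remark}
Every language in \NC has polynomial-size circuits of depth $O(\log n/\log\log n)$: replace each block of $\log\log n$ consecutive layers by DNFs. As \Memb is in \SAC, improving Corollary~\ref{cor:depth} to $\omega(\log n/\log\log n)$ would prove $\NC\ne\SAC$.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|r|c|c|c|l|}
\hline
\textbf{Year}&\textbf{Bound}&\textbf{Depth}&\textbf{Circuit size}&\textbf{Citation}\\\hline
2010&upper&$O(\log n)$&$n^{O(1)}$&Wagner \cite{Wagner}\\\hline
2024&upper&$O(1)$&$2^{\polylog n}$&Collins--Grochow--Levet--Wei\ss{} \cite{CGLW}\\\hline
2026&upper and lower&$d$&$n^{\Theta((\log n)/d)}$&Theorem~\ref{thm:main}\\\hline
\end{tabular}
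\caption{The circuit complexity of \Memb for quasigroups.}
\end{table}

\paragraph{Minimum generating set.} The obvious algorithm for \MGS tries all $n^{O(\log n)}$ candidate sets. One might expect this search to be the only source of hardness. But bounded-depth formulas already need size $n^{\Omega(\log n)}$ for \TwoGen, the polynomial-time problem of deciding whether two elements suffice.

\begin{theorem}\label{thm:mgs}
For infinitely many $n$, the conclusions of Theorem~\ref{thm:main} hold for \TwoGen of quasigroups. For these $n$, part (a) and the lower bound in part (b) also hold for the decision version of \MGS.
\end{theorem}

\paragraph{Polylogarithmic time.} Many upper bounds in \cite{CGLW} pass through the inclusion of $\cc{NTISP}(\polylog n,\log n)$ in \FOLL. The function behind our lower bounds shows that the space restriction cannot be dropped there, even for deterministic machines.

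\begin{theorem}\label{thm:polylog}
Some language in $\cc{DTIME}(\polylog n)$, decided by reading $O(\log^2 n)$ input bits, requires formulas of size $2^{\Omega(\log^2 n)}$ at every depth up to $\varepsilon\log n/\log\log n$, for infinitely many $n$. In particular, $\cc{DTIME}(\polylog n)\not\subseteq\FOLL$.
\end{theorem}

For this language, then, no formula of such depth does essentially better than the DNF that lists the accepting paths of the decision tree. To our knowledge, no problem in $\cc{P}\cap\qACz$ was previously known to lie outside \FOLL.

\paragraph{Logarithmic space.} Collins et al.\ ask whether \Memb for quasigroups is in \LS, as it is for groups. A positive answer would remove the logarithmic factor from Williams' simulation of time $t$ in space $O(\sqrt{t\log t})$ \cite{Williams}.

\begin{theorem}\label{thm:space}
Suppose that \Memb for quasigroups is in \LS. Then $\cc{DTIME}(t)\subseteq\cc{DSPACE}(\sqrt t)$ for multitape machines, whenever $t(n)\ge n$ and $\lceil\sqrt t\,\rceil$ is space-constructible.
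\end{theorem}

We do not settle whether \textsc{Group Isomorphism} is in \ACz, the principal question left in \cite{CGLW}. Section~\ref{sec:conclusion} explains why our method does not reach it.

\subsection{Methods}

The hard function consists of $m=\Theta(\log n)$ successive lookups in tables with $N=n^{\Theta(1)}$ entries. If each address is simply the previous value, this is pointer chasing, and repeated doubling solves it in depth $O(\log m)$. To defeat doubling, we let each address be a linear combination of earlier values, with coefficients taken from a tree code.

The lower bound follows the outline of Rossman's pathset method \cite{Ros08,Ros18}. We plant a random computation in random tables and ask which planted entries each subformula depends on. By the switching lemma, a shallow formula is unlikely to depend on entries whose locations are independent of what it can already see. Walking from the root to a leaf, we find sibling subformulas that nevertheless depend on $\Omega(m)$ such entries in total. For any one leaf this has probability $N^{-\Omega(m)}$, so there must be $N^{\Omega(m)}$ leaves.

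The main new step is the choice of the path and of an order on its siblings (Lemmas~\ref{lem:path} and~\ref{lem:order}). Together with the tree code, it gives an exponent linear in $m$, although the function is easy to compute sequentially. A short moment argument (Lemma~\ref{lem:calm}) lets $m$ be as large as $\Theta(\log N)$.

To pass to quasigroups, we start from an elementary Abelian $2$-group and exchange the symbols in some $2\times2$ subsquares. Each exchange acts as an inference rule, and the underlying group computes the linear combinations.

\subsection{Prior work}

\paragraph{Algebraic problems.} Barrington, Kadau, Lange, and McKenzie \cite{BKLM} introduced \FOLL in their study of \Memb for groups, and Fleischer \cite{Fleischer} placed that problem in \qACz. Chattopadhyay, Tor\'an, and Wagner \cite{CTW} showed that \textsc{Quasigroup Isomorphism} is not hard for \textsc{Parity}. The first circuit lower bound for \textsc{Group Isomorphism} is recent: Grochow, Karde\c{s}, and Levet \cite{GKL} proved that depth $2$ requires quasipolynomial size. Our upper bound is a staged form of the quasigroup Reachability Lemma of \cite{CGLW}, which adapts the lemma of Babai and Szemer\'edi \cite{BS}.

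\paragraph{Lower bounds inside \qACz.} Bounds for distance-$k$ connectivity were proved in \cite{Ajtai,BIP,COST}. Rossman \cite{Ros18} proved that formulas of depth up to $\log n/(\log\log n)^{O(1)}$ need size $n^{\Omega(\log k)}$ for this problem when $k\le\log\log n$; see also \cite{KR,Ros24}. From these papers we take the conversion to fan-in two, the tracking of planted substructures along a branch, and the idea of reordering the pieces that are joined. For polylogarithmic $k$, however, distance-$k$ connectivity is in \FOLL. Larger exponents are known for search problems such as $k$-clique and orthogonal vectors \cite{Ros08,Lin,Chukhin}, which are not expected to be in \cc{P} when $k$ grows.

\paragraph{Dependencies without shortcuts.} Tree codes are due to Schulman \cite{Schulman}. Lemma~\ref{lem:code} is a variant of the known random Toeplitz construction; see \cite{Pudlak}. The role these codes play here resembles that of depth-robust graphs \cite{EGS}.

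\section{Preliminaries}

Logarithms are to base $2$. Intervals such as $[1,x]$ and $(x,x']$ consist of integers, and $[m]=[1,m]$.

\subsection{Algebra}

A \emph{quasigroup} is a finite set $Q$ with a product whose table is a Latin square. We write $u\backslash v$ for the unique $z$ with $uz=v$. By finiteness, a nonempty subset closed under the product is a sub-quasigroup. The sub-quasigroup generated by $X$ is $\langle X\rangle$. A proper sub-quasigroup has at most half the elements, so a quasigroup of order $n$ has a generating set of size at most $\log n+1$.

\paragraph{Algorithmic problems.} Quasigroups are given by their tables, with entries in binary. \Memb also receives the characteristic vector of a nonempty set $X$ and an element $g$, and asks whether $g\in\langle X\rangle$. The decision version of \MGS receives an integer and asks for a generating set of at most that size. \TwoGen is the case in which the integer is $2$.

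\subsection{Computational Complexity}

Circuits and formulas use \cc{AND} and \cc{OR} gates of unbounded fan-in, with negations only at the inputs. The size of a circuit is its number of wires, and the size of a formula is its number of leaves. A depth-$d$ circuit of size $s$ unfolds into a depth-$d$ formula of size at most $s^d$. Machines with sublinear running time have random access to the input.

We write $\DT(f)$ for the decision-tree depth of $f$. A \emph{$p$-random restriction} independently leaves each variable free with probability $p$, and otherwise gives it a uniform value. H\aa stad's switching lemma \cite{Hastad} (see \cite[Chapter~4]{OD}) states that if $f$ is a DNF or CNF of width at most $t$, then $\Pr[\DT(f|_\rho)>t]\le(5pt)^t$. Apply it with $p=1/(10t)$ once for each layer of a formula. Since a formula of depth $d$ and size $S$ has at most $dS$ gates, we obtain the following.

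\begin{lemma}\label{lem:switch}
If $f$ has a formula of depth at most $d$ and size at most $S$, and $\rho$ is a $(10t)^{-d}$-random restriction, then $\Pr[\DT(f|_\rho)>t]\le dS2^{-t}$.
\end{lemma}

The \emph{monomials} of a Boolean function are the sets of variables that have coefficient $1$ in its multilinear polynomial over $\F_2$. The coefficient of a set $A$ is the sum of the values of the function on the subsets of $A$.

\begin{lemma}\label{lem:dt}
If $\DT(f)\le t$, then $f$ has at most $(2t)^s$ monomials of size $s$.
\end{lemma}

\begin{proof}
An accepting leaf contributes a product, with a factor $\sigma$ for each variable $\sigma$ answered $1$ and a factor $1+\sigma$ for each variable answered $0$. At most $\binom tj$ leaves have $j$ answers equal to $1$, and each contributes at most $\binom t{s-j}$ monomials of size $s$. The total is at most $\binom{2t}s$.
\end{proof}

\section{Chains of Table Lookups}

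Let $\Sigma=\F_2^k$ and $N=2^k$. A \emph{wiring} is a strictly lower triangular matrix $M\in\F_2^{m\times m}$ with $M_{i,i-1}=1$ for $2\le i\le m$. It defines the \emph{addresses}
\[
a_i(y)=\sum_{j<i}M_{ij}y_j\qquad(y\in\Sigma^m).
\]
An input is a tuple $T=(T_1,\dots,T_m)$ of tables $T_i\colon\Sigma\to\Sigma$, which has $mN$ \emph{entries} $T_i(a)$. The \emph{run} of $T$ is the unique $v\in\Sigma^m$ such that $v_i=T_i(a_i(v))$ for all $i$. We set $\Chain_M(T)=1$ if $v_m=0$, and $\Chain_M(T)=0$ otherwise.

\begin{definition}
Let $0\le x\le m$. A set $Z\subseteq[m]$ is \emph{sparse after $x$} if $32\,|Z\cap(x,x']|<x'-x$ for all $x'\in(x,m]$. A wiring is \emph{robust} if, whenever $Z\subseteq(x,m]$ is sparse after $x$, the $x+2|Z|$ linear forms
\[
y_j\ \ (j\le x),\qquad y_i\ \ (i\in Z),\qquad a_i(y)\ \ (i\in Z)
\]
are linearly independent over $\F_2$.
\end{definition}

For uniform $y\in\Sigma^m$, linearly independent forms take independent uniform values in $\Sigma$. An \emph{entry formula} is a formula in which each leaf is an arbitrary Boolean function of a single entry. This section proves the following bound, where $\gamma=10^{-4}$.

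\begin{theorem}\label{thm:chain}
Let $k$ be sufficiently large, let $m=\lfloor k/100\rfloor$, and let $M$ be a robust wiring. Every entry formula of depth $d\le k/(100\log k)$ that computes $\Chain_M$ has size at least $N^{\gamma m/2-2}=2^{\Omega(k^2)}$.
\end{theorem}

Throughout the section, $k,m,d$ are as in the theorem, with $d\ge1$.

\subsection{Robust wirings}

\begin{lemma}\label{lem:code}
A robust wiring exists for every $m$.
\end{lemma}

\begin{proof}
Set $\mu_1=1$, choose $\mu_2,\mu_3,\ldots\in\F_2$ uniformly, and let $\mu(z)=\sum_{j\ge1}\mu_jz^j$. Call $\ell>32$ \emph{bad} if there is a polynomial $u$ of degree less than $\ell$, with $u(0)=1$, such that both $u$ and $u\mu\bmod z^\ell$ have fewer than $\ell/32$ nonzero coefficients.

The binary entropy of $1/32$ is less than $1/4$, so there are at most $2^{\ell/2}$ possibilities for this pair of polynomials. For fixed $u$, the coefficients of $z^2,\dots,z^{\ell-1}$ in $u\mu$ are independent and uniform. Thus some $\ell$ is bad with probability at most $\sum_{\ell>32}2^{\ell/2}\,2^{2-\ell}<1$. Fix $\mu$ for which no $\ell$ is bad, and put $M_{ij}=\mu_{i-j}$ for $i>j$.

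Suppose that robustness fails for $x$ and $Z$. Then there is a nonempty $U\subseteq Z$ such that $\sum_{i\in U}a_i(y)$ involves only variables $y_j$ with $j\in[1,x]\cup Z$. Let
\[
i^*=\max U,\qquad \ell=i^*-x,\qquad u=\sum_{i\in U}z^{i^*-i}.
\]
By sparsity, $1\le|Z\cap(x,i^*]|<\ell/32$. For $0\le s<\ell$, the coefficient of $y_{i^*-s}$ in $\sum_{i\in U}a_i(y)$ equals the coefficient of $z^s$ in $u\mu$. Hence both $u$ and $u\mu\bmod z^\ell$ are supported on the exponents $s$ with $i^*-s\in Z\cap(x,i^*]$. So $\ell$ is bad, a contradiction.
\end{proof}

\subsection{Derivatives of shallow formulas}

Let $B\subseteq[m]$ be nonempty, and let $c=(a_i,b_i)_{i\in B}\in(\Sigma^2)^B$. For $B'\subseteq B$, obtain $T[B']$ from $T$ by setting $T_i(a_i):=b_i$ for all $i\in B'$. For a Boolean function $g$, define
\[
\partial_cg(T)=\sum_{B'\subseteq B}g(T[B'])\pmod 2.
\]
We say that $g$ is \emph{calm at $T$} if, for every nonempty $B\subseteq[m]$ and uniform $c\in(\Sigma^2)^B$,
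\[
\Pr_c[\partial_cg(T)=1]\le N^{-0.9|B|}.
\]
The next lemma is the only place where small depth is essential.

\begin{lemma}\label{lem:calm}
If $g$ has an entry formula of depth at most $d$ and size at most $2^{k^2}$, then $g$ is calm at a uniform $T$ with probability at least $1-2^{-k^3/4}$.
\end{lemma}

\begin{proof}
Let $T'$ be a second, independent, uniform input. For $\sigma\in\{0,1\}^{mN}$, let $G_{T,T'}(\sigma)$ be the value of $g$ on the input that takes an entry from $T'$ where $\sigma$ is $1$, and from $T$ where $\sigma$ is $0$. Each leaf becomes a literal or a constant, so $G_{T,T'}$ has an ordinary formula within the same bounds on depth and size.

Put $t=k^3$ and $p=(10t)^{-d}$. Let $R$ contain each entry independently with probability $p$, and obtain $G^R_{T,T'}$ by setting the variables outside $R$ to $0$. This function has the same distribution as $G_{T,T'}$ under a $p$-random restriction. To see this, exchange $T$ and $T'$ at the entries that the restriction sets to $1$, which preserves their joint distribution. By Lemma~\ref{lem:switch},
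\[
\Pr_{T,T',R}\bigl[\DT(G^R_{T,T'})>t\bigr]\le d\,2^{k^2-k^3}\le2^{-k^3/2}.
\]
By Markov's inequality, all but a $2^{-k^3/4}$ fraction of the inputs $T$ satisfy
\[
\Pr_{T',R}\bigl[\DT(G^R_{T,T'})>t\bigr]\le2^{-k^3/4}\le(mN)^{-m}.
\]
Fix such a $T$, and let $1\le s\le m$. Let $n_s$ be the number of monomials of $G_{T,T'}$ of size $s$. The monomials of $G^R_{T,T'}$ are those of $G_{T,T'}$ that are contained in $R$. Lemma~\ref{lem:dt} therefore gives
\[
p^s\,\E_{T'}[n_s]\le(2t)^s+(mN)^s(mN)^{-m}\le(4t)^s.
\]
Now let $|B|=s$. The $N^s$ choices of $(a_i)_{i\in B}$ give distinct sets of $s$ entries. The coefficient of such a set in $G_{T,T'}$ is $\partial_cg(T)$, where $b_i=T'_i(a_i)$. Hence
\[
N^s\Pr_c[\partial_cg(T)=1]\le\E_{T'}[n_s]\le(4t/p)^s.
\]
Finally, $4t/p=4k^3(10k^3)^d\le k^{8d}\le N^{0.08}$.
\end{proof}

\subsection{Planting a run}

Choose $T$ and $y\in\Sigma^m$ uniformly and independently. For $I\subseteq[m]$, obtain $T^I$ from $T$ by setting $T_i(a_i(y)):=y_i$ for all $i\in I$.

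\begin{lemma}\label{lem:plant}
\begin{enumerate}
\item[(a)] For each $I$, the input $T^I$ is uniformly distributed.
\item[(b)] With probability at least $3/(4N)$, the set $I=[m]$ is the unique set with $\Chain_M(T^I)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on $y_j$ and $T_j$ for all $j<i$. This determines the earlier tables of $T^I$ and the address $a_i(y)$. The table $T^I_i$ is then a uniform table in which at most one fixed entry has been replaced by an independent uniform value. So it is uniform.

(b) We have $y_m=0$ with probability $1/N$. Fix such a $y$. The run of $T^{[m]}$ is $y$, so this input is accepted.

Let $I\ne[m]$, let $j$ be the largest index outside $I$, and let $v$ be the run of $T^{I\cap[1,j-1]}$. Given $v_1,\dots,v_{j-1}$, the values $v_j,\dots,v_m$ are independent and uniform. Since $M_{i,i-1}=1$, the address $a_i(v)$ is uniform for each $i>j$. Unless $a_i(v)=a_i(y)$ for one of these $i$, the tuple $v$ is also the run of $T^I$. Thus $T^I$ is accepted with probability at most $(m-j+1)/N\le m/N$. A union bound over $I$ finishes the proof, as $2^mm/N\le1/4$.
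\end{proof}

\subsection{Choosing and ordering the siblings}

This subsection is purely combinatorial. For $C\ge2$ and $\Gamma\subseteq[m]$, let $\rho_C(\Gamma)$ be the largest $x\in[0,m]$ that maximizes $C\,|\Gamma\cap[1,x]|-x$. Writing $\rho=\rho_C(\Gamma)$, we have
\begin{align}
C\,|\Gamma\cap(\rho,x]|&<x-\rho&&\text{for }\rho<x\le m,\label{eq:after}\\
C\,|\Gamma\cap(x,\rho]|&\ge\rho-x&&\text{for }0\le x\le\rho.\label{eq:before}
\end{align}
The function $\rho_C$ is monotone under inclusion. Indeed, if $\Gamma\subseteq\Gamma'$ and $\rho_C(\Gamma')<\rho_C(\Gamma)$, then \eqref{eq:before} for $\Gamma$ contradicts \eqref{eq:after} for $\Gamma'$. Note also that $\rho_C([1,x])=x$.

Define the \emph{reach} of $\Gamma$ to be $r(\Gamma)=\rho_{64}(\Gamma)$, and its \emph{tail} to be $\operatorname{tail}(\Gamma)=\Gamma\setminus[1,r(\Gamma)]$. Informally, a set is treated as if it revealed all values up to its reach.

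The first lemma says that if we always descend to the part with larger reach, then the tails left behind cover a constant fraction of $[m]$.

\begin{lemma}\label{lem:path}
Let $\Gamma_0=[m]$ and $|\Gamma_h|\le1$. Suppose that $\Gamma_{j-1}=\Gamma_j\cup\Delta_j$ and $r(\Delta_j)\le r(\Gamma_j)$ for $1\le j\le h$. Then
\[
\Bigl|\bigcup_{j=1}^h\operatorname{tail}(\Delta_j)\Bigr|\ge\frac m{64}-2.
\]
\end{lemma}

\begin{proof}
Put $r_j=r(\Gamma_j)$. By monotonicity $m=r_0\ge r_1\ge\dots\ge r_h$, and $r_h\le64$ by \eqref{eq:before}. Again by \eqref{eq:before}, the set $\Gamma_{j-1}\cap(r_j,r_{j-1}]$ has at least $(r_{j-1}-r_j)/64$ elements. These sets are disjoint, so together they have at least $m/64-1$ elements.

Let $i\in\Gamma_{j-1}\cap(r_j,r_{j-1}]$. Unless $i$ is the one possible element of $\Gamma_h$, it belongs to $\Delta_l$ for some $l\ge j$. Then $r(\Delta_l)\le r_l\le r_j<i$, so $i\in\operatorname{tail}(\Delta_l)$.
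\end{proof}

The second lemma orders the sets so that a constant fraction of their tails appears at sparse positions, beyond everything that has already been revealed.

\begin{lemma}\label{lem:order}
Any finite family of subsets of $[m]$ can be ordered as $\Delta_1,\dots,\Delta_h$, and given integers $0\le x_1\le\dots\le x_h\le m$, so that the following holds. Define
\[
Z_0=\emptyset,\qquad B_j=\Delta_j\setminus([1,x_j]\cup Z_{j-1}),\qquad Z_j=Z_{j-1}\cup B_j.
\]
Then each $Z_j$ is sparse after $x_j$, and $\bigl|\bigcup_j\operatorname{tail}(\Delta_j)\bigr|\le129\,|Z_h|$.
\end{lemma}

\begin{proof}
Define
\[
x(\Delta,Z)=\rho_{32}\bigl([1,r(\Delta)]\cup\Delta\cup Z\bigr).
\]
By monotonicity, $x(\Delta,Z)\ge r(\Delta)$, and $x(\Delta,Z)$ cannot decrease as $Z$ grows. At step $j$, let $\Delta_j$ be an unused member of the family that minimizes $x(\Delta,Z_{j-1})$, and let $x_j$ be this minimum. Then $x_1\le\dots\le x_h$. Since $Z_j\subseteq\Delta_j\cup Z_{j-1}$, inequality \eqref{eq:after} shows that $Z_j$ is sparse after $x_j$.

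Let $J_j=(r(\Delta_j),x_j]$. Every element of $\operatorname{tail}(\Delta_j)$ lies in $Z_j$ or in $J_j$. If $J_j$ is nonempty, then \eqref{eq:before} with $C=32$ and \eqref{eq:after} with $C=64$ give, respectively,
\[
|(\Delta_j\cup Z_{j-1})\cap J_j|\ge|J_j|/32,\qquad|\Delta_j\cap J_j|<|J_j|/64.
\]
Hence $|J_j|\le64\,|Z_h\cap J_j|$ for every $j$. A minimal family of the intervals $J_j$ with the same union covers each point at most twice. Therefore $|\bigcup_jJ_j|\le128\,|Z_h|$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Take an entry formula for $\Chain_M$ of depth at most $d$ and size $S$. We may assume that $S\le2^{k^2}$. Replace every gate by a balanced tree of gates of fan-in two. The resulting binary formula has $S$ leaves, fewer than $2S$ nodes, and height at most $d\lceil\log S\rceil\le k^3$. Each internal node computes the \cc{AND} or \cc{OR} of some of the inputs of one original gate. So \emph{every node} has an entry formula of depth at most $d$ and size at most $S$.

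Call the pair $(T,y)$ \emph{good} if the event of Lemma~\ref{lem:plant}(b) occurs and every node is calm at $T^I$ for every $I\subseteq[m]$. By Lemmas~\ref{lem:calm} and~\ref{lem:plant},
\begin{equation}\label{eq:good}
\Pr[(T,y)\text{ is good}]\ge\frac3{4N}-2S\cdot2^m\cdot2^{-k^3/4}\ge\frac1{2N}.
\end{equation}

\paragraph{Certificates.} A \emph{certificate} consists of a leaf and a sequence $(g_j,x_j,I_j,B_j)_{j=1}^q$. Here $g_j$ is the sibling of a node on the path from the root to that leaf, $x_j\in[0,m]$, and $I_j,B_j\subseteq[m]$. Writing $Z_j=B_1\cup\dots\cup B_j$, we require:
\begin{enumerate}
\item[(C1)] $x_1\le\dots\le x_q$;
\item[(C2)] $B_j$ is nonempty and disjoint from $[1,x_j]\cup Z_{j-1}$, while $I_j\subseteq[1,x_j]\cup Z_{j-1}$;
\item[(C3)] $Z_j$ is sparse after $x_j$;
\item[(C4)] $|Z_q|\ge\gamma m$.
\end{enumerate}
This definition does not refer to $(T,y)$. Let $c_j=(a_i(y),y_i)_{i\in B_j}$, and let $\mathcal E_j$ be the event that
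\[
g_j\text{ is calm at }T^{I_j}\qquad\text{and}\qquad\partial_{c_j}g_j(T^{I_j})=1.
\]
The certificate \emph{holds} for $(T,y)$ if $\mathcal E_1,\dots,\mathcal E_q$ all occur.

\paragraph{Every good pair has a certificate that holds.} Fix a good pair. View each node $g$ as the Boolean function $I\mapsto g(T^I)$ of $m$ variables. The root is the conjunction of all the variables, so $[m]$ is one of its monomials. A leaf reads a single table, so its monomials have size at most $1$.

If the children of a node have polynomials $P'$ and $P''$, then the node has polynomial $P'P''$ or $P'+P''+P'P''$. Thus each nonempty monomial of the node is a union $\Gamma'\cup\Gamma''$, where each part is either empty or a monomial of the corresponding child.

Start at the root with $[m]$. Repeatedly descend to a child whose part is nonempty and has reach at least that of the other part, and record the other part together with its node. This is possible because $r(\emptyset)=0$. The walk ends at a leaf, and the recorded sets satisfy the hypotheses of Lemma~\ref{lem:path}.

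Order the recorded sets by Lemma~\ref{lem:order}, and delete the steps with $B_j=\emptyset$. Deleting them does not affect the sets $Z_j$ at the other steps. For large $m$, the final set has size at least $(m/64-2)/129\ge\gamma m$.

For each remaining step, $\Delta_j$ is a monomial of its node $g_j$. Hence, modulo $2$,
\[
1=\sum_{I\subseteq\Delta_j}g_j(T^I)=\sum_{I\subseteq\Delta_j\setminus B_j}\partial_{c_j}g_j(T^I).
\]
Choose $I_j\subseteq\Delta_j\setminus B_j$ whose term is $1$. Conditions (C1)--(C4) are satisfied, and $g_j$ is calm at $T^{I_j}$ because the pair is good.

\paragraph{A fixed certificate rarely holds.} Fix a certificate and an index $j$. Condition on
\[
T,\qquad y_1,\dots,y_{x_j},\qquad(a_i(y),y_i)\ \text{ for }i\in Z_{j-1}\setminus[1,x_j].
\]
These data determine $(a_i(y),y_i)$ for all $i\in[1,x_j]\cup Z_{j-1}$. By (C1) and (C2), they therefore determine $T^{I_j}$ and all of $\mathcal E_1,\dots,\mathcal E_{j-1}$.

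By (C3), robustness applies to $x_j$ and $Z_j\setminus[1,x_j]$. Together with (C2), it shows that $c_j$ is still uniform under this conditioning. If $g_j$ is not calm at $T^{I_j}$, then $\mathcal E_j$ fails. If it is calm, then $\mathcal E_j$ has conditional probability at most $N^{-0.9|B_j|}$. Multiplying over $j$, the certificate holds with probability at most $N^{-0.9|Z_q|}$.

\paragraph{Counting certificates.} There are $S$ choices for the leaf. Given the leaf, there are at most $K=k^3(m+1)4^m$ choices for each quadruple, and $2K\le N^{0.4}$. The sets $B_j$ are nonempty and disjoint, so $q\le|Z_q|$. Hence at most $S(2K)^s$ certificates have $|Z_q|=s$. By \eqref{eq:good},
\[
\frac1{2N}\le S\sum_{s\ge\gamma m}(2K)^sN^{-0.9s}\le2S\,N^{-\gamma m/2}.
\]
It follows that $S\ge N^{\gamma m/2-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Consider the language of pairs $(M,T)$, with $m=\lfloor k/100\rfloor$, such that $\Chain_M(T)=1$. The input length is $n=m^2+mkN$, so $k=\Theta(\log n)$. A random-access machine computes the run in polylogarithmic time, reading $m^2+mk=O(\log^2n)$ bits. Fixing $M$ to be robust and applying Theorem~\ref{thm:chain} gives the formula bound. A \FOLL circuit would unfold into a formula of depth $O(\log\log n)$ and size $n^{O(\log\log n)}$, which contradicts that bound.
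\end{proof}

\section{Membership and Minimum Generating Set}

\subsection{From chains to quasigroups}

The following reduction works for all $m,k\ge1$ and all wirings, robust or not.

\begin{theorem}\label{thm:gadget}
For each wiring $M$ and input $T$, there is a quasigroup $Q_T$ of order $2^{2+2m+2k}$, with three elements $\tau_1,\tau_2,w_0$ that do not depend on $T$, such that the following are equivalent:
\begin{enumerate}
\item[(i)] $\Chain_M(T)=1$;
\item[(ii)] $w_0\in\langle\tau_1,\tau_2\rangle$;
\item[(iii)] $Q_T$ is generated by at most two elements.
\end{enumerate}
Each cell of the table of $Q_T$ depends on at most one entry of $T$. It can be computed in space $O(m+k)$, given access to $M$ and $T$.
\end{theorem}

\begin{proof}
Let $V=\F_2^{2m}\oplus\Sigma\oplus\Sigma$. We write its elements as $(c;b,a)$ and call $c$ the \emph{control part}. The first summand has basis $e_1,\dots,e_m,f_1,\dots,f_m$, so the control part splits into an $e$-part and an $f$-part. Put $R_i=\sum_{j<i}M_{ij}e_j$. These vectors are distinct, because $R_1=0$ and the last basis vector occurring in $R_i$ is $e_{i-1}$.

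Let $w_0=(f_m;0,0)$. Let $w_1,\dots,w_{2k}$ be a basis of $0\oplus\Sigma\oplus\Sigma$, with $w_1\in0\oplus0\oplus\Sigma$. The underlying set of $Q_T$ is $\F_2^2\oplus V$. The component in $\F_2^2$ is called the \emph{tag}, and the nonzero tags are $\tau_1$, $\tau_2$, and $\tau_3=\tau_1+\tau_2$.

\paragraph{The product.} A \emph{rule} is one of the following triples $(\tau,u,\delta)$:
\[
\begin{array}{llll}
\tau=\tau_1,&u=(R_i;0,a),&\delta=(f_i;T_i(a),0)&(i\in[m],\ a\in\Sigma);\\[2pt]
\tau=\tau_2,&u=(f_i;b,0),&\delta=(e_i;0,b)&(i\in[m],\ b\in\Sigma);\\[2pt]
\tau=\tau_3,&u=w_{s-1},&\delta=w_s&(s\in[2k]).
\end{array}
\]
The \emph{block} of a rule is the $2\times2$ set of cells with rows $u,u+\delta$ and columns $\tau,\tau+\delta$.

Distinct rules have disjoint blocks. Rules with different tags use different columns, so it suffices to compare rules with the same tag. For $\tau_1$, either row determines $i$ through its $e$-part and $a$ through its last coordinate. For $\tau_2$, either row determines $i$ through its $f$-part and $b$ through its middle coordinate. For $\tau_3$, use the linear independence of $w_0,\dots,w_{2k}$.

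Define $x\circ x'=x+x'+\delta$ if the cell $(x,x')$ lies in the block of a rule $(\tau,u,\delta)$, and $x\circ x'=x+x'$ otherwise. In the addition table, each block is a Latin subsquare on two symbols, and adding $\delta$ exchanges those symbols. So $\circ$ is a quasigroup operation.

A cell $(x,x')$ can depend on $T$ only if $x'$ has tag $\tau_1$. In that case $x$ singles out at most one relevant pair $(i,a)$. This gives the last two assertions of the theorem.

\paragraph{The sub-quasigroups.} In every altered cell, the row lies in $V$ and the column does not. So for any $x,x'$, at least one of $x\circ x'$ and $x'\circ x$ equals $x+x'$. Every sub-quasigroup is therefore a linear subspace. Moreover, a subspace $U$ is a sub-quasigroup if and only if
\begin{equation}\label{eq:closed}
\delta\in U\quad\text{for every rule whose block meets }U\times U.
\end{equation}
Let $v$ be the run of $T$, and put
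\[
H=\operatorname{span}\{(f_i;v_i,0),\ (e_i;0,v_i):i\in[m]\}\subseteq V.
\]
Each element of $H$ is determined by its control part.

\paragraph{Accepted inputs.} Let $U=\langle\tau_1,\tau_2\rangle$. This subspace contains all three tags. We show by induction on $i$ that it contains the generators of $H$. If it contains those with index less than $i$, then it contains
\[
\sum_{j<i}M_{ij}(e_j;0,v_j)=(R_i;0,a_i(v)).
\]
By \eqref{eq:closed}, a rule of the first kind puts $(f_i;v_i,0)$ in $U$. A rule of the second kind then puts $(e_i;0,v_i)$ in $U$.

If $v_m=0$, then $w_0\in H\subseteq U$, and the rules of the third kind supply $w_1,\dots,w_{2k}$. Together with $H$, these vectors span $V$. So $U=Q_T$, and (ii) and (iii) hold.

\paragraph{Rejected inputs.} Suppose that $v_m\ne0$, so that $w_0\notin H$. We claim that every rule with a row in $H$ has $\delta\in H$.
\begin{itemize}
\item Both rows of a rule of the first kind have $e$-part $R_i$ and last coordinate $a$. If one of them lies in $H$, then $a=a_i(v)$, so $\delta=(f_i;v_i,0)\in H$.
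\item Both rows of a rule of the second kind have $f$-part $f_i$ and middle coordinate $b$. If one of them lies in $H$, then $b=v_i$, so $\delta\in H$.
\item No row of a rule of the third kind lies in $H$. The rows $w_0$ and $w_0+w_1$ have control part $f_m$ and middle coordinate $0\ne v_m$. The other rows are nonzero and have control part $0$.
\end{itemize}
By \eqref{eq:closed}, every subspace $U$ with $U\cap V=H$ is a sub-quasigroup, and it omits $w_0$.

Now take any two elements $x,x'$. If their tags are linearly independent, then $H+\operatorname{span}(x,x')$ is such a subspace. In particular, (ii) fails. If their tags are dependent, then $x,x'\in L\oplus V$ for some line $L\subset\F_2^2$, and this is a proper sub-quasigroup by \eqref{eq:closed}. So (iii) fails as well.
\end{proof}

\subsection{Matching upper bounds}

\begin{proposition}\label{prop:upper}
For every integer $\ell\ge1$, the characteristic vector of $\langle X\rangle$ can be computed by a circuit of depth $O(1+(\log n)/\ell)$ and size $n^{O(\ell)}$.
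\end{proposition}

\begin{proof}
We run the doubling argument of \cite{BS,CGLW} for $\ell$ steps at a time. Let $Y\subseteq\langle X\rangle$ be nonempty. For a sequence $z_1,z_2,\dots$ of elements, define
\[
K_0=Y,\qquad K_j=K_{j-1}\cup K_{j-1}z_j,\qquad L_j=\{u\backslash v:u,v\in K_j\}.
\]
Call the sequence \emph{admissible} if each term satisfies $z_{j+1}\in X\cup L_jL_j$. Let $Y^+$ be the union of the sets $K_j\cup L_j$ over all admissible sequences of length $j\le\ell$. Then $Y\subseteq Y^+\subseteq\langle X\rangle$.

If $X\cup L_jL_j\subseteq L_j$, then $L_j=\langle X\rangle$. Otherwise we can choose an admissible $z_{j+1}\notin L_j$. Then $K_jz_{j+1}$ is disjoint from $K_j$, so $|K_{j+1}|=2|K_j|$. Hence either $Y^+=\langle X\rangle$ or $|Y^+|\ge2^\ell|Y|$. Starting from $Y=X$, we reach $\langle X\rangle$ after $\lfloor(\log n)/\ell\rfloor+1$ rounds.

It remains to implement one round. For a fixed sequence and a fixed element $g$, the condition $g\in K_j$ is a DNF of size $n^{O(\ell)}$. It enumerates an initial element, a subsequence of the $z_i$, and all partial products, and it checks one bit of $Y$ and at most $\ell$ cells of the table. Each of the conditions $z_{j+1}\in X\cup L_jL_j$ and $g\in L_j$ is a disjunction, over a constant number of elements, of conjunctions of such tests with bits of $X$ and of the table. Taking the disjunction over all sequences expresses each bit of $Y^+$ by a constant-depth formula of size $n^{O(\ell)}$.
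\end{proof}

\subsection{Proofs of the tradeoffs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mgs}]
\emph{Lower bounds.} Let $m=\lfloor k/100\rfloor$ and $n_k=2^{2+2m+2k}$, and fix a robust wiring by Lemma~\ref{lem:code}. Take a formula for \Memb, \TwoGen, or \MGS on quasigroups of order $n_k$. Substitute the table of $Q_T$, and fix the remaining inputs as in Theorem~\ref{thm:gadget}. Each leaf becomes a function of at most one entry of $T$. We obtain an entry formula for $\Chain_M$ of the same depth and size.

For \Memb at an arbitrary large order $n$, choose the largest $k$ with $2n_k\le n$. By Evans' theorem \cite{Evans}, every Latin square of order $n_k$ is a subsquare of a Latin square of order $n$. Fix one such embedding, with rows, columns, and symbols $[n_k]$, and replace the subsquare by $Q_T$. The result is a quasigroup of order $n$ that contains $Q_T$ and whose other cells do not depend on $T$. So the same substitution applies.

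In both cases $\frac13\log n\le k\le\log n$. With $\varepsilon=1/300$, the depth is within the range of Theorem~\ref{thm:chain}, and the formula has size $2^{\Omega(k^2)}=n^{\Omega(\log n)}$. A depth-$d$ circuit of size $s$ then satisfies $s^d\ge n^{\Omega(\log n)}$.

\emph{Upper bounds.} Proposition~\ref{prop:upper} with $\ell=\lfloor\log n\rfloor+1$ gives constant depth and size $n^{O(\log n)}$, and these bounds survive unfolding into a formula. For circuits, take $\ell=\lceil C(\log n)/d\rceil$ with $C$ a large constant. The depth is then at most $d-2$, provided $d_0$ is large enough.

For \TwoGen, take a disjunction over all pairs of the conjunction of all output bits. For \MGS, do the same over all sets of size at most $\log n+1$, and compare the size of the set with the input integer.
\end{proof}

Corollary~\ref{cor:depth} follows, because every depth $d\le\varepsilon\log n/\log\log n$ forces circuit size $n^{\Omega(\log\log n)}$.

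\section{Membership and Logarithmic Space}

We combine Theorem~\ref{thm:gadget} with the division of a computation into blocks used in \cite{HPV,Williams}.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Consider a machine with $\kappa$ tapes and running time $O(t)$. Choose $b=O(\sqrt t)$ so that it halts within $b$ epochs of $b$ steps each, and cut the tapes into blocks of $b$ cells. An \emph{itinerary} specifies the block in which each head begins each epoch. A head moves by at most one block per epoch, so an itinerary takes $O(b)$ bits. The \emph{window} of an epoch consists of the $\kappa$ specified blocks and their neighbors.

Fix an itinerary. The \emph{record} of an epoch consists of the state, the head offsets, and the contents of the window at the end of the epoch. It also has a flag saying whether the itinerary has been correct so far. A record has $O(b)$ bits. It is determined by the input and the records of at most $3\kappa+1$ earlier epochs: the previous one and, for each block of the window, the last epoch whose window contained that block. The itinerary tells us which epochs these are.

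We express this computation as a chain. Let an element of $\Sigma$ consist of $3\kappa+1$ slots, each long enough for a record. For each epoch, use one lookup per required earlier record. Its address is the value holding that record, and it outputs the record in a slot of its own, with zeros elsewhere. A further lookup takes the sum of these values as its address and outputs the new record. The final lookup of the chain outputs $0$ exactly when the last record is accepting and its flag is set. To ensure that $M_{i,i-1}=1$, precede each lookup by one with an all-zero table, and let every address include the immediately preceding value.

We now have $m,k=O(b)$, and the machine accepts if and only if $\Chain_M(T)=1$ for some itinerary. Each bit of $M$ and each entry of $T$ is computable in space $O(b)$ from the input and the itinerary. By Theorem~\ref{thm:gadget}, the same holds for each bit of an equivalent \Memb instance of length $2^{O(b)}$. Run the assumed logspace algorithm on this instance, recomputing its bits on demand, and try all itineraries. The total space is $O(b)$.
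\end{proof}

\section{Conclusion}\label{sec:conclusion}

Quasipolynomial size is necessary in the constant-depth circuits of \cite{CGLW} for \Memb and \MGS in quasigroups, and it remains necessary up to nearly logarithmic depth.

Our argument relies on the flexibility of Latin squares: changing one entry of $T$ changes at most eight cells of $Q_T$. Groups allow nothing similar. Two group tables on the same $n$-element set that differ in fewer than $n^2/9$ cells define isomorphic groups \cite{Drapal}. So planting a few entries cannot change the isomorphism type of a group, and the following question from \cite{CGLW} seems to need a different method.

\begin{question}
Is \textsc{Group Isomorphism} outside \ACz?
\end{question}

Lemma~\ref{lem:calm} fails in the presence of parity gates, which suggests a second direction.

\begin{question}
Does quasigroup \Memb require superpolynomial-size constant-depth circuits with $\cc{Mod}_p$ gates?
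\end{question}

Finally, our bounds for \MGS are tight for formulas, but for circuits they leave a factor of $d$ in the exponent.

\begin{question}
Do circuits for \MGS in quasigroups require size $n^{\Omega(\log n)}$ at every depth $o(\log n/\log\log n)$?
\end{question}

\begin{thebibliography}{99}\small
\bibitem{Ajtai} M. Ajtai. First-order definability on finite structures. \emph{Ann. Pure Appl. Logic} 45, 1989.
\bibitem{BS} L. Babai and E. Szemer\'edi. On the complexity of matrix group problems I. \emph{FOCS}, 1984.
\bibitem{BKLM} D. A. M. Barrington, P. Kadau, K.-J. Lange, and P. McKenzie. On the complexity of some problems on groups input as multiplication tables. \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{BM} D. A. M. Barrington and P. McKenzie. Oracle branching programs and Logspace versus P. \emph{Inf. Comput.} 95, 1991.
\bibitem{BIP} P. Beame, R. Impagliazzo, and T. Pitassi. Improved depth lower bounds for small distance connectivity. \emph{Comput. Complexity} 7, 1998.
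\bibitem{CTW} A. Chattopadhyay, J. Tor\'an, and F. Wagner. Graph isomorphism is not $\mathsf{AC}^0$-reducible to group isomorphism. \emph{ACM Trans. Comput. Theory} 5, 2013.
\bibitem{COST} X. Chen, I. C. Oliveira, R. A. Servedio, and L.-Y. Tan. Near-optimal small-depth lower bounds for small distance connectivity. \emph{STOC}, 2016.
\bibitem{Chukhin} N. Chukhin. Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors. arXiv:2611.06231, 2026.
\bibitem{CGLW} N. A. Collins, J. A. Grochow, M. Levet, and A. Wei\ss. On the constant-depth circuit complexity of generating quasigroups. \emph{TheoretiCS}, Article 19, 2025. Preliminary version in ISSAC 2024; arXiv:2402.00133.
\bibitem{Drapal} A. Dr\'apal. How far apart can the group multiplication tables be? \emph{European J. Combin.} 13, 1992.
\bibitem{EGS} P. Erd\H{o}s, R. L. Graham, and E. Szemer\'edi. On sparse graphs with dense long paths. \emph{Comput. Math. Appl.} 1, 1975.
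\bibitem{Evans} T. Evans. Embedding incomplete Latin squares. \emph{Amer. Math. Monthly} 67, 1960.
\bibitem{Fleischer} L. Fleischer. The Cayley semigroup membership problem. \emph{Theory Comput.} 18, 2022.
\bibitem{GKL} J. A. Grochow, G. Karde\c{s}, and M. Levet. Group isomorphism and the polylogarithmic-time hierarchy: depth-$2\frac12$ circuits and lower bounds. arXiv:2608.26257, 2026.
\bibitem{Hastad} J. H\aa stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.
\bibitem{HPV} J. Hopcroft, W. Paul, and L. Valiant. On time versus space. \emph{J. ACM} 24, 1977.
\bibitem{JL} N. D. Jones and W. T. Laaser. Complete problems for deterministic polynomial time. \emph{Theoret. Comput. Sci.} 3, 1976.
\bibitem{KR} D. Kush and B. Rossman. Tree-depth and the formula complexity of subgraph isomorphism. \emph{SIAM J. Comput.} 52, 2023.
\bibitem{Lin} H. Lin. Fine-grained $\mathsf{AC}^0$ lower bounds for $k$-OV, $k$-XOR, and $k$-SUM via colored subgraph isomorphism. arXiv:2608.08578, 2026.
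\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{Pudlak} P. Pudl\'ak. Linear tree codes and the problem of explicit constructions. \emph{Linear Algebra Appl.} 490, 2016.
\bibitem{Reingold} O. Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55, 2008.
\bibitem{Ros08} B. Rossman. On the constant-depth complexity of $k$-clique. \emph{STOC}, 2008.
\bibitem{Ros18} B. Rossman. Formulas versus circuits for small distance connectivity. \emph{SIAM J. Comput.} 47, 2018.
\bibitem{Ros24} B. Rossman. Formula size-depth tradeoffs for iterated sub-permutation matrix multiplication. \emph{STOC}, 2024. arXiv:2406.16015.
\bibitem{Schulman} L. J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inform. Theory} 42, 1996.
\bibitem{Wagner} F. Wagner. \emph{On the Complexity of Isomorphism Testing for Restricted Classes of Graphs}. PhD thesis, Universit\"at Ulm, 2010.
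\bibitem{Williams} R. Williams. Simulating time with square-root space. \emph{STOC}, 2025.
\end{thebibliography}

\end{document}
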